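\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Prescribing the whole spectrum of a membrane by loading it with clouds of small masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the existence part of the inverse spectral problem for a membrane with an arbitrary mass distribution, the two-dimensional analogue of Krein's string. The domain is given, and we look for a measure $\mu$ such that the eigenvalues of $-\Delta u=\lambda u\mu$ are exactly the terms of a given infinite sequence. For increasing sequences that satisfy a mild separation condition, we show that such a measure exists if and only if $\lambda_k=O(k)$. In particular, an increasing sequence of positive integers is the spectrum of a membrane if and only if it has positive lower density. The measure, which is singular, can be taken with full support and arbitrarily small mass. The same holds in every conformal class on a closed surface. We also show that the separation condition cannot simply be dropped: for every bounded planar domain, some strictly increasing unbounded sequence with $\lambda_k\le k$ is the spectrum of no measure.
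\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}

Throughout this work, $\Omega\subset\mathbb R^2$ is a bounded domain, with no regularity assumed on its boundary. We regard it as a clamped membrane of unit tension whose mass is distributed according to a nonzero Radon measure $\mu$. Its free vibrations are governed by
\begin{equation}\label{model}
\begin{cases}
-\Delta u=\lambda\, u\,\mu & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega .
\end{cases}
\end{equation}
We equip $H:=H^1_0(\Omega)$ with the inner product $(u,v)_H=\int\nabla u\cdot\nabla v\,dx$. We call $\mu$ \emph{admissible} if the identity on $C_c^\infty(\Omega)$ extends to a compact operator $\iota:H\to L^2(\mu)$. The eigenvalues of \eqref{model} are then the reciprocals of the nonzero eigenvalues of $B_\mu:=\iota^*\iota$. Points have zero capacity, so $\mu$ has no atoms and $B_\mu$ has infinite rank. Counting multiplicities, we obtain a sequence
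\[
0<\lambda_1(\mu)\le\lambda_2(\mu)\le\cdots\to\infty ,
\]
which we call the \emph{spectrum} of $\mu$. The inverse problem considered here is to decide which sequences are spectra. This is the question of describing the range of the spectral map. We refer to \cite{Zelditch} for a survey of inverse spectral problems.

\bigskip

In one dimension, \eqref{model} is the equation of a string, and Krein's theory describes its possible spectral data completely, see \cite{KacKrein}. That theory allows all mass distributions, singular ones included, and its tools are specific to ordinary differential equations. In higher dimensions, the basic result is due to Colin de Verdi\`ere \cite{CdV}, who prescribed any finite initial part of the spectrum by choosing a metric or a domain (with simple eigenvalues in dimension two). The volume can be prescribed at the same time in dimension at least three \cite{Lohkamp,HeWang}. Essential spectra and bounded parts of spectra of Neumann Laplacians are prescribed in \cite{HSS,HKP}, see also the survey \cite{BK}. These constructions leave the large discrete eigenvalues uncontrolled. Entire spectra can be prescribed, as sets, for hierarchical Laplacians on ultrametric spaces \cite{BGPW,BendikovKrupski}, which are nonlocal operators with explicit eigenfunctions.

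\bigskip

For \eqref{model} itself, the literature deals with the direct problem. Eigenvalue asymptotics and spectral dimensions for singular measures are studied, for instance, in \cite{RS,KN}. One restriction holds for all measures. By the method of Korevaar \cite{Korevaar}, in the form given by Grigor'yan, Netrusov and Yau \cite{GNY} and Kokarev \cite{Kokarev}, every spectrum satisfies
\begin{equation}\label{linear}
\sup_{k\ge1}\ \lambda_k/k<\infty .
\end{equation}
We are not aware of an earlier converse to \eqref{linear}. The difficulty is that the plane does not support point masses. A small heavy inclusion can be tuned to produce one desired eigenvalue, but by \eqref{linear} it also produces overtones of positive density, and every one of them has to be placed exactly on the given sequence.

\bigskip

In this work, we prove the converse for separated sequences, and we show that it fails for general ones.

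\subsection{Statement of the results}

We start with the existence theorem.

\begin{theorem}\label{existence}
Let $0<\lambda_1<\lambda_2<\cdots\to\infty$. Assume that there are a subsequence $(\lambda_{k_i})$ and a constant $c>0$ such that
\begin{equation}\label{hyp}
\frac1{\lambda_{k_i}}-\frac1{\lambda_{k_{i+1}}}\ge\frac c{i^2},\qquad i\ge1 .
\end{equation}
Then, for every nonempty open set $U\subset\Omega$ and every $m_0>0$, there is an admissible measure $\mu$, singular with respect to the Lebesgue measure, such that $\operatorname{supp}\mu=\overline U\cap\Omega$, $\mu(\Omega)<m_0$ and
\[
\lambda_k(\mu)=\lambda_k\qquad\text{for all }k\ge1 .
\]
\end{theorem}

\begin{remark}
Nothing is assumed about the terms outside the subsequence. They may be arbitrarily numerous and arbitrarily close to each other. Condition \eqref{hyp} holds, for example, if the integers $n$ for which $[n,n+1)$ contains some $\lambda_k$ form a set of positive lower density. Indeed, one term from every second such interval gives a subsequence with gaps at least $1$ and at most linear growth. Gaps $\lambda_{k+1}-\lambda_k$ comparable to $\lambda_k$ are thus allowed.
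\end{remark}

The next theorem gives the characterization and shows that it needs some restriction on the clustering of the sequence.

\begin{theorem}\label{characterization}
\begin{enumerate}
\item[(i)] Let $0<\lambda_1<\lambda_2<\cdots\to\infty$ satisfy, for some $c>0$,
\begin{equation}\label{separation}
\lambda_{k+1}-\lambda_k\ge c\,\min\{1,\lambda_k^2/k^2\},\qquad k\ge1 .
\end{equation}
Then $(\lambda_k)$ is the spectrum of an admissible measure on $\Omega$ if and only if \eqref{linear} holds.
\item[(ii)] There is a sequence $0<\lambda_1<\lambda_2<\cdots\to\infty$, with $\lambda_k\le k$ for all $k$, which is not the spectrum of any admissible measure on $\Omega$.
\end{enumerate}
\end{theorem}

Every increasing sequence of integers satisfies \eqref{separation}. Hence any given domain carries a membrane whose eigenvalues are exactly $1,2,3,\dots$, and another one whose eigenvalues are the squarefree integers, but none whose eigenvalues are the primes. Likewise, $(k^\alpha)$ with $\alpha>0$ is a spectrum exactly when $\alpha\le1$. Closed surfaces are treated in Section \ref{discussion}.

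\bigskip

The proof of Theorem \ref{existence} has two ingredients.
\begin{enumerate}
\item The measure is a sum of small clouds, each of which splits into two smaller clouds, and so on. As in the analysis of a single high-contrast inclusion, see for instance \cite{SSW}, we diagonalize the singular part of the Green operator and treat the rest as an error. Here the singular part is an ultrametric kernel. Such kernels are diagonal in the Haar basis, as is well known \cite{BGPW,BendikovKrupski}, and the diameters of the clouds give one parameter for each eigenvalue.

\item For the growth $\lambda_k\sim k$, the error is a small but fixed fraction of each eigenvalue, while the relative spacing is of order $1/k$. We therefore assign close eigenvalues to distant clouds, by reversing binary digits, and we solve for the diagonal of the operator with the eigenvalues held fixed. Both devices are familiar from the work of Craig \cite{Craig} and P\"oschel \cite{Poschel} on lattice Schr\"odinger operators. In place of their KAM iteration, we merge the clouds one level at a time and apply Brouwer's theorem.
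\end{enumerate}

In what follows, all functions and matrices are real. The letter $C$ denotes a positive constant that may change from line to line. In Sections \ref{prelim} and \ref{proof_existence}, it is an absolute constant.

\section{Preliminaries}\label{prelim}

Let $G\ge0$ be the Dirichlet Green's function of $\Omega$. We write
\begin{equation}\label{green}
G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+g(x,y),\qquad g\in C^\infty(\Omega\times\Omega).
\end{equation}
We use the following classical fact on measures of finite energy, see \cite{FOT}. For a positive Radon measure $\eta$ on $\Omega$, the functional $\varphi\mapsto\int\varphi\,d\eta$ on $C_c^\infty(\Omega)$ is bounded in the norm of $H$ if and only if $\iint G\,d\eta\,d\eta<\infty$. If $\eta$ and $\eta'$ are differences of such measures, then their Green potentials belong to $H$, and
\begin{equation}\label{energy}
(G\eta,\varphi)_H=\int\varphi\,d\eta\quad(\varphi\in C_c^\infty(\Omega)),\qquad (G\eta,G\eta')_H=\iint G\,d\eta\,d\eta' .
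\end{equation}

\subsection{An inverse eigenvalue problem for matrices}

We begin with a perturbation lemma.

\begin{lemma}\label{merge}
Let $S$ be a finite set and let $\tau_v$, $v\in S$, be distinct real numbers. Let $A^0$ be a symmetric matrix with an orthonormal eigenbasis $(f_v)_{v\in S}$ and eigenvalues $x_v$. Let $W$ be a symmetric matrix with $|\langle Wf_v,f_w\rangle|\le b_vb_w$, where $b_v>0$. Assume that, for every $v\in S$,
\[
\max\{|x_v-\tau_v|,\,2b_v^2\}\le\frac{|\tau_v-\tau_w|}8\quad(w\ne v),\qquad
\sum_{w\ne v}\frac{b_w^2}{|\tau_v-\tau_w|}\le\frac1{60}.
\]
Then $A^0+W$ has simple eigenvalues $x'_v$ with $|x'_v-x_v|\le2b_v^2$. Both $(x_v)$ and $(x_v')$ are ordered in the same way as $(\tau_v)$. Moreover, $x'_v$ has an eigenvector $f_v+\sum_{w\ne v}c_wf_w$ with $\sum_{w\neq v} b_w|c_w|\le b_v/15$.
\end{lemma}
\textbf{Proof.}
The intervals $[x_v-2b_v^2,x_v+2b_v^2]$ are disjoint and are ordered as the $\tau_v$. Fix $v$ and let $x$ belong to the corresponding interval. Then $|x-x_w|\ge|\tau_v-\tau_w|/2$ for $w\neq v$. With $W_{vw}:=\langle Wf_v,f_w\rangle$, the eigenvalue equation for $f_v+\sum_{w\neq v} c_wf_w$ reads
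\begin{align}
c_w&=\frac1{x-x_w}\Big(W_{wv}+\sum_{u\ne v}W_{wu}c_u\Big),\qquad w\ne v,\label{eq_c}\\
x-x_v&=W_{vv}+\sum_{u\ne v}W_{vu}c_u .\label{eq_x}
\end{align}
In the norm $|c|:=\sum_{w\neq v} b_w|c_w|$, the right hand side of \eqref{eq_c} is a contraction with constant $1/30$, and its norm is at most $(b_v+|c|)/30$. Hence \eqref{eq_c} has a unique solution. It is continuous in $x$ and satisfies $|c|\le b_v/29$. The right hand side of \eqref{eq_x} then has modulus less than $2b_v^2$, so \eqref{eq_x} has a solution $x'_v$ by the intermediate value theorem. We have found one eigenvalue in each interval, and hence all the eigenvalues. \eop

Now let $V$ be a finite set, with distinct real numbers $\tau_v$ and weights $p_v>0$ attached to its points. Let $\mathcal S$ be a family of nonempty subsets of $V$, called \emph{clusters}. We assume that $V\in\mathcal S$ and that any two clusters are nested or disjoint. For $v\in S\in\mathcal S$, let $\#(S,v)$ be the number of clusters $S'$ with $v\in S'\subsetneq S$. Given numbers $\kappa_S>0$, we set
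\begin{equation}\label{def_e}
e_{S,v}:=\kappa_S\,(16/15)^{2\#(S,v)}\,p_v^2 .
\end{equation}

\begin{proposition}\label{inverse}
Assume that, whenever $v\in S\in\mathcal S$,
\begin{align}
&\sum_{w\in S\setminus\{v\}}\frac{e_{S,w}}{|\tau_v-\tau_w|}\le\frac1{60},\label{condA}\\
&\sum_{S'\supseteq S}e_{S',v}\le\frac{|\tau_v-\tau_w|}{16}\qquad\text{for all }w\in S\setminus\{v\}.\label{condB}
\end{align}
Let $E(t)$ be a symmetric matrix, indexed by $V$, which depends continuously on $t$ in the box
\[
Q:=\Big\{t\in\mathbb R^V:\ |t_v-\tau_v|\le2\sum_{S\ni v}e_{S,v}\ \text{ for all }v\Big\}.
\]
Assume that $|E_{vw}(t)|\le\kappa_Sp_vp_w$, where $S$ is the smallest cluster containing $v$ and $w$. Then there is $t\in Q$ such that the eigenvalues of $\diag(t)+E(t)$ are the numbers $\tau_v$.
\end{proposition}
\textbf{Proof.}
Let $A_S(t)$ be the principal submatrix of $\diag(t)+E(t)$ indexed by $S$. We write $A_S=A_S^0+W_S$, where $W_S$ consists of those entries $E_{vw}$ for which the smallest cluster containing $v$ and $w$ is $S$. Then $A^0_S$ is block diagonal. Its blocks are the matrices $A_{S'}$, for the maximal clusters $S'\subsetneq S$, and the numbers $t_v$, for the points $v\in S$ that lie in no such $S'$.

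For a symmetric matrix $A$ indexed by $S$, let $\Lambda_v(A)$ be the eigenvalue whose position in the ordered list of eigenvalues is the position of $\tau_v$ among $(\tau_w)_{w\in S}$. It is a continuous function of $A$. Let $\delta_{S,v}(t)$ be the point of $[-2e_{S,v},2e_{S,v}]$ closest to $\Lambda_v(A_S(t))-\Lambda_v(A^0_S(t))$. The map
\[
t\longmapsto\Big(\tau_v-\sum_{S\ni v}\delta_{S,v}(t)\Big)_{v\in V}
\]
sends $Q$ continuously into itself, so it has a fixed point $t$ by Brouwer's theorem. We now show that the cut-off in the definition of $\delta_{S,v}$ has no effect at this point. Set
\[
x_{S,v}:=\tau_v-\sum_{S'\supseteq S}\delta_{S',v}(t),\qquad \|f\|_p:=\sum_wp_w|f(w)| .
\]
We claim that $A_S$ has an orthonormal eigenbasis $(f_{S,v})_{v\in S}$ such that
\begin{equation}\label{claim}
A_Sf_{S,v}=(x_{S,v}+\delta_{S,v})f_{S,v},\qquad \|f_{S,v}\|_p\le(16/15)^{\#(S,v)+1}p_v .
\end{equation}

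Suppose that this holds for all clusters strictly contained in $S$. If $v$ lies in a maximal cluster $S'\subsetneq S$, then $x_{S',v}+\delta_{S',v}=x_{S,v}$ and $\#(S',v)+1=\#(S,v)$. Otherwise, $\#(S,v)=0$, and $t_v=x_{S,v}$ because $t$ is a fixed point. Thus $A^0_S$ has an orthonormal eigenbasis $(f_v)$ with eigenvalues $x_{S,v}$ and
\[
\kappa_S^{1/2}\|f_v\|_p\le b_v:=e_{S,v}^{1/2}.
\]
In particular, $|\langle W_Sf_v,f_w\rangle|\le b_vb_w$. By \eqref{condA} and \eqref{condB}, Lemma \ref{merge} applies. It gives $\Lambda_v(A^0_S)=x_{S,v}$ and $|\Lambda_v(A_S)-x_{S,v}|\le2e_{S,v}$. Therefore $\Lambda_v(A_S)=x_{S,v}+\delta_{S,v}$. The eigenvector provided by the lemma has Euclidean norm at least $1$, and its norm $\|\cdot\|_p$ is at most $\frac{16}{15}\kappa_S^{-1/2}b_v$. After normalization, we obtain \eqref{claim}.

The claim follows by induction. For $S=V$, the eigenvalues in \eqref{claim} are the $\tau_v$. \eop

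\subsection{The Green operator of a single cloud}\label{cloud}

Let $\mathcal C=\{0,1\}^{\mathbb N}$. For a finite binary word $a$, we denote by $|a|$ its length and by $[a]\subset\mathcal C$ the set of sequences that begin with $a$. The empty word is $\emptyset$, and $a^-$ is $a$ without its last letter. We write $\omega|n$ for the first $n$ letters of $\omega$, and $\wedge$ for the longest common prefix.

Fix $z\in\Omega$, $\xi>0$, $0<M\le1/2$ and $0<\beta\le1$. Set
\[
s_a:=\beta2^{-|a|},\qquad m_a:=Ms_a,\qquad \gamma:=3/8,
\]
and let $\nu$ be the measure on $\mathcal C$ with $\nu([a])=m_a$. The functions
\[
\psi_*:=m_\emptyset^{-1/2},\qquad \psi_a:=m_a^{-1/2}\big(\mathbf 1_{[a0]}-\mathbf 1_{[a1]}\big)
\]
form an orthonormal basis of $L^2(\nu)$. We call the index $*$ the \emph{root} and the words $a$ the \emph{nodes}. Consider real parameters $t_*$ and $t_a$ such that
\begin{equation}\label{param}
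t_*-t_\emptyset\ge\frac\xi2,\qquad t_a-t_{ai}\ge\frac{s_a}{12}\quad(i=0,1),\qquad \lim_{n\to\infty}\max_{|a|=n}|t_a|=0 .
\end{equation}
We define
\begin{equation}\label{radii}
L_\emptyset:=\frac{t_*-t_\emptyset}{m_\emptyset},\qquad L_{ai}:=L_a+\frac{t_a-t_{ai}}{m_{ai}},\qquad r_a:=e^{2\pi(g(z,z)-L_a)} .
\end{equation}
By \eqref{param},
\begin{equation}\label{ratio}
\frac{r_{ai}}{r_a}\le e^{-\pi/(3M)}\le\frac18,\qquad r_\emptyset\le R:=\exp\Big(2\pi g(z,z)-\frac{\pi\xi}{M\beta}\Big).
\end{equation}
With $\mathbf e=(1,0)$, the cloud is the image of the map
\[
X(\omega):=z+\frac12\sum_{n\ge0}(-1)^{\omega_{n+1}}\,r_{\omega|n}\,\mathbf e,\qquad\omega\in\mathcal C .
\]
For $\omega\in[a]$, the same expression with the sum restricted to $n<|a|$ defines a point $z_a$. Let $I_a$ be the closed horizontal segment with centre $z_a$ and half-length $r_a$. Then $I_{ai}\subset I_a$ and $X([a])\subset I_a$. Since $|z_{a0}-z_{a1}|=r_a$, we also have
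\begin{equation}\label{distance}
\tfrac34r_a\le|x-y|\le\tfrac54r_a,\qquad x\in I_{a0},\ y\in I_{a1}.
\end{equation}
Thus $X$ is continuous and injective. Its image lies in the horizontal segment $J$ with centre $z$ and half-length $R$, which does not depend on $t$.

\begin{lemma}\label{one_cloud}
There is an absolute constant $C_0$ such that the following holds for all sufficiently small $\beta$, depending only on $\Omega,z,\xi,M$. For all $t$ satisfying \eqref{param}, the kernel $G(X(\omega),X(\omega'))$ defines a bounded operator on $L^2(\nu)$. Its matrix in the above basis is $\diag(t)+E(t)$, where, for nodes $v,w$ and $a=v\wedge w$,
\begin{equation}\label{entries}
|E_{vw}|\le C_0Ms_a\,\gamma^{|v|-|a|}\gamma^{|w|-|a|},\qquad |E_{*w}|\le C_0M\beta\,\gamma^{|w|},\qquad|E_{**}|\le C_0M\beta .
\end{equation}
Each entry of $E(t)$ is continuous with respect to coordinatewise convergence of $t$.
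\end{lemma}
\textbf{Proof.}
Since $R\to0$ as $\beta\to0$, we may assume that $J\subset\Omega$ and that $|g-g(z,z)|$, $R|\nabla g|$ and $R^2|\nabla^2g|$ are at most $1$ on $J\times J$. Let $\omega\ne\omega'$, $a=\omega\wedge\omega'$, $x=X(\omega)$ and $y=X(\omega')$. By \eqref{green} and \eqref{radii},
\[
G(x,y)=L_a+\Gamma(\omega,\omega'),\qquad \Gamma(\omega,\omega'):=\frac1{2\pi}\log\frac{r_a}{|x-y|}+g(x,y)-g(z,z).
\]
The first term is a sum of nonnegative kernels:
\[
L_{\omega\wedge\omega'}=\frac{t_*-t_\emptyset}{m_\emptyset}+\sum_{b\ne\emptyset}\frac{t_{b^-}-t_b}{m_b}\,\mathbf 1_{[b]}(\omega)\mathbf 1_{[b]}(\omega').
\]
Its integral in $\omega'$ telescopes to $t_*$. Hence it defines a bounded operator, by Schur's test, and this operator maps $\psi_*$ to $t_*\psi_*$. When it is applied to $\psi_v$, for a node $v$, only the words $b$ that strictly extend $v$ contribute. Each of them gives $(t_{b^-}-t_b)\mathbf 1_{[b]}\psi_v$, and the sum is $t_v\psi_v$. So $E$ is the matrix of the integral operator with kernel $\Gamma$, which we also denote by $\Gamma$.

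By \eqref{distance}, the expression that defines $\Gamma$ satisfies
\begin{equation}\label{Gamma}
|\Gamma|+r_a|\nabla_x\Gamma|+r_a|\nabla_y\Gamma|+r_a^2|\nabla_x\nabla_y\Gamma|\le C\qquad\text{on }I_{a0}\times I_{a1}\text{ and }I_{a1}\times I_{a0}.
\end{equation}
This gives the bound for $E_{**}$. If neither of $v,w$ is a prefix of the other and $a=v\wedge w$, we use that $\psi_v$ and $\psi_w$ have mean zero. We find
\[
|E_{vw}|\le C(m_vm_w)^{1/2}\,\frac{r_vr_w}{r_a^2}\le Cm_a\,8^{-(|v|-|a|)}\,8^{-(|w|-|a|)} .
\]

For the remaining entries, we estimate $\Gamma\psi_w$. On $[w]$, it is bounded by $Cm_w^{1/2}$. If $\omega\notin[w]$ and $b=\omega\wedge w$, then $|\Gamma\psi_w(\omega)|\le Cm_w^{1/2}r_w/r_b$ by \eqref{Gamma}. For a given $b$, these $\omega$ form a set of measure at most $m_b=2^{|w|-|b|}m_w$. Consequently,
\[
\|\Gamma\psi_w\|_{L^1(\nu)}\le Cm_w^{3/2}\sum_{n\ge0}2^n8^{-n}\le Cm_w^{3/2}.
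\]
If $v$ is a prefix of $w$, possibly equal to $w$, we conclude that
\[
|E_{vw}|\le Cm_v^{-1/2}m_w^{3/2}=Cm_v2^{-3(|w|-|v|)/2}.
\]
In the same way, $|E_{*w}|\le Cm_\emptyset2^{-3|w|/2}$. Since $2^{-3/2}<\gamma$, this proves \eqref{entries}.

Finally, each $r_a$ depends continuously on finitely many coordinates of $t$, and the series for $X$ converges uniformly by \eqref{ratio}. The entries are therefore continuous by dominated convergence. \eop

\section{Proof of Theorem \ref{existence}}\label{proof_existence}

The proof has three steps. In the first one, we place a sequence of clouds and distribute the numbers $1/\lambda_k$ among their roots and nodes. The nodes receive terms of the subsequence \eqref{hyp}, and every remaining term becomes the root of a cloud of its own. In the second step, we check the conditions of Proposition \ref{inverse}. In the third one, we solve the truncated problems and pass to the limit.

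Multiplying $\mu$ by a constant multiplies all the $1/\lambda_k(\mu)$ by that constant. As $m_0$ is arbitrary, we may assume $c=1$ in \eqref{hyp}. The numbers $\sigma_i:=1/\lambda_{k_i}$ then satisfy
\begin{equation}\label{sigma}
\sigma_i-\sigma_{i'}\ge\frac1i-\frac1{i'},\qquad i<i'.
\end{equation}
We fix $\varepsilon:=10^{-4}$ and $0<M\le1/2$ such that $C_0M\le\varepsilon/2$ and $M<m_0$. We also fix open discs $U_1,U_2,\dots$ that form a basis of the topology of $U$.

\bigskip

\noindent\textbf{Step 1. The clouds and their target eigenvalues.}
The $j$-th cloud will be built as in Section \ref{cloud}, with the constant $M$ and with data $z_j$, $\xi_j$ and $\beta_j=2^{-l_j}$, where $l_j>j$ is an integer. We denote by $R_j$ and $J_j$ the corresponding half-length and segment. Let $T_j$ be its index set, made of its root and its nodes. The sets $T_j$ are regarded as disjoint, and we put
\[
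F_j:=T_1\cup\dots\cup T_j,\qquad V:=\bigcup_{j\geq1}T_j .
\]
To a node $a=a_1\cdots a_n$ of $T_j$ we attach the integer
\begin{equation}\label{index}
i(a):=2^{l_j+n}+2^{l_j-1}\sum_{q=1}^na_q2^{q-1}+2^{j-1}.
\end{equation}
Then
\begin{equation}\label{index_range}
\frac1{s_a}\le i(a)<\frac3{2s_a},\qquad i(a)\equiv2^{j-1}\pmod{2^j},
\end{equation}
and different nodes of $V$ have different integers. The targets and the weights on $T_j$ are
\[
\tau_*:=\xi_j,\qquad\tau_a:=\sigma_{i(a)},\qquad p_*:=1,\qquad p_a:=\frac{\beta_j}{\xi_j}\gamma^{|a|}.
\]
For a root $v$, it is convenient to set $s_v:=1$ and $|v|:=0$.

We choose the data by induction on $j$. Let $\xi_j$ be the largest of the numbers $1/\lambda_k$ that is not a target in $F_{j-1}$. It exists by \eqref{index_range}, and $\xi_j<\xi_{j-1}$. Let $d_j>0$ be the minimum of $1/5$ and of all the nonzero numbers $|\xi_{j'}-1/\lambda_k|$ with $j'\le j$ and $k\ge1$. Choose a closed disc $D_j\subset U_j$ that does not meet $J_1,\dots,J_{j-1}$, and let $z_j$ be its centre. For $j\ge2$, let $K_j$ be a bound for $G$ and its derivatives of order at most two on $D_j\times(J_1\cup\dots\cup J_{j-1})$. None of these choices involves $l_j$. For $j\geq2$, set
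\[
\theta_j:=K_j\,\beta_j^{1/2}\,(16/15)^{2j}\max\{1,\xi_j^{-2}\}.
\]
We now take $l_j$ so large that Lemma \ref{one_cloud} applies and that
\begin{gather}
J_j\subset D_j,\qquad R_j\le\frac{\beta_j}{\xi_j}\le\frac12,\qquad \tau_a\le\frac{\xi_j}4\quad\text{for all nodes }a\in T_j,\label{choice1}\\
\theta_j\le\varepsilon\,2^{-j}d_j\min\{1,\xi_j\}\qquad\text{if }j\ge2 .\label{choice2}
\end{gather}
This is possible because $R_j$ is exponentially small in $1/\beta_j$. The targets of the nodes of $T_j$ are smaller than $\xi_1,\dots,\xi_j$, so no value is assigned twice. The value $1/\lambda_k$ is assigned at stage $k$ at the latest. Hence $v\mapsto\tau_v$ is a bijection from $V$ onto $\{1/\lambda_k:k\ge1\}$.

The parameters will range over the set
\[
\mathcal T:=\big\{t\in\mathbb R^V:\ |t_v-\tau_v|\le s_v/24\text{ for nodes},\ \ |t_v-\tau_v|\le\tau_v/8\text{ for roots}\big\},
\]
which is compact and metrizable in the product topology. By \eqref{sigma} and \eqref{index_range}, two nodes of the same cloud satisfy
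\begin{equation}\label{gap1}
\tau_v-\tau_w\ge\tfrac23s_v-\tfrac12s_v=\tfrac16s_v\qquad\text{if }|v|<|w| .
\end{equation}
Together with \eqref{choice1}, this shows that every $t\in\mathcal T$ satisfies \eqref{param} in each cloud. Let $\mu_t$ be the sum over $j$ of the images of the measures $\nu$ under the maps $X$. It is carried by the disjoint segments $J_j\subset U_j$, and it charges each of them. Thus $\mu_t$ is singular, its support is $\overline U\cap\Omega$, and its mass is $M\sum_j\beta_j<m_0$.

We regard $(\psi_v)_{v\in V}$ as an orthonormal basis of $L^2(\mu_t)$, and we set
\[
A_{vw}(t):=\iint G(x,y)\psi_v(x)\psi_w(y)\,d\mu_t(x)\,d\mu_t(y),\qquad E(t):=A(t)-\diag(t).
\]
Within one cloud, the entries of $E$ are estimated by Lemma \ref{one_cloud}. For $v\in T_j$ and $w\in F_{j-1}$, the kernel is smooth, and the functions attached to nodes have mean zero. This gives $|E_{vw}|\le K_jq_vq_w$, where $q_*=m_\emptyset^{1/2}$ and $q_a=m_a^{1/2}r_a$ in each cloud. By \eqref{ratio} and \eqref{choice1}, we have $q_v\le\beta_j^{1/2}p_v$ and $q_w\le p_w$. Therefore
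\begin{equation}\label{cross}
|E_{vw}(t)|\le K_j\beta_j^{1/2}p_vp_w,\qquad v\in T_j,\ w\in F_{j-1}.
\end{equation}
These entries are also continuous on $\mathcal T$.

\bigskip

\noindent\textbf{Step 2. The conditions \eqref{condA} and \eqref{condB}.}
For a node $a$, let $Z_a$ be the set of nodes of the same cloud that begin with $a$, including $a$ itself. The clusters are the sets $Z_a$, the sets $T_j$, and the sets $F_j$ with $j\ge2$. We put
\[
\kappa_{Z_a}:=\frac{\varepsilon s_a}{p_a^2},\qquad\kappa_{T_j}:=\varepsilon\xi_j,\qquad\kappa_{F_j}:=K_j\beta_j^{1/2}.
\]
By \eqref{entries} and \eqref{cross}, we have $|E_{vw}|\le\kappa_Sp_vp_w$, where $S$ is the smallest cluster containing $v$ and $w$.

The numbers $\#(S,v)$ are finite, so \eqref{def_e} makes sense for this infinite family. For a node $v$, we have $\#(Z_a,v)=|v|-|a|$ and $\#(T_j,v)=|v|+1$. For a root, $\#(T_j,v)=0$. In both cases, $\#(F_j,v)\le|v|+j$. Since $\frac{16}{15}\gamma=\frac25$, we obtain
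\begin{equation}\label{values}
\begin{aligned}
e_{Z_a,v}&=\varepsilon s_v(8/25)^{|v|-|a|},&\qquad e_{T_j,v}&\le\varepsilon s_v(8/25)^{|v|}\quad(v\text{ a node}),\\
e_{T_j,*}&=\varepsilon\xi_j,& e_{F_j,v}&\le\theta_js_v^2(16/25)^{|v|}.
\end{aligned}
\end{equation}

We need two more estimates for the gaps. First, let $v\ne w$ belong to $Z_a$, with $|v|=|w|=|a|+h$. By \eqref{index}, we have $i(v)-i(w)=q/(2s_a)$ for an integer $q$ with $0<|q|<2^h$. For fixed $v$, different nodes $w$ give different $q$. By \eqref{sigma} and \eqref{index_range},
\begin{equation}\label{gap2}
|\tau_v-\tau_w|\ge\frac{|q|}{2s_a}\cdot\frac{4s_v^2}9\ge\frac{|q|}6\,2^{-h}s_v .
\end{equation}
Second, let $v\ne w$ be any two nodes of $V$. Distinguishing the cases $i(v)\le2i(w)$ and $i(v)>2i(w)$, we find
\begin{equation}\label{gap3}
|\tau_v-\tau_w|\ge\frac{\min\{|i(v)-i(w)|,\,i(w)\}}{2\,i(w)^2}\ge\frac{s_w^2}5\min\{|i(v)-i(w)|,\,i(w)\}.
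\end{equation}

Let us check \eqref{condA}. Take $S=Z_a$ and $h=|v|-|a|$. We use \eqref{gap1} for $|w|\ne|v|$ and \eqref{gap2} for $|w|=|v|$. The sum in \eqref{condA} is then at most
\[
6\varepsilon\sum_{n\ge0}(16/25)^n+12\varepsilon(1+h)(16/25)^h\le33\varepsilon .
\]
Take $S=T_j$. If $v$ is a node, the other nodes contribute at most $33\varepsilon$, as for $Z_\emptyset$, and the root contributes at most $4\varepsilon/3$ by \eqref{choice1}. If $v$ is the root, the sum is at most $\frac4{3\xi_j}\varepsilon\beta_j\sum_n(8/25)^n\le\varepsilon$.

Take $S=F_j$, and consider the $2^n$ nodes $w$ of length $n$ in one of the first $j$ clouds. We have
\[
\sum_{w\ne v}\frac{s_w^2}{|\tau_v-\tau_w|}\le\frac{3(1+n)}{d_j}.
\]
Indeed, if $v$ is a node, then \eqref{gap3} bounds the left hand side by $5(2(1+n)+1)$. If $v$ is a root, it is at most $2^ns_w^2/d_j\le1/d_j$. Each root $w\neq v$ contributes at most $\theta_j/d_j$ to \eqref{condA}. By \eqref{values} and \eqref{choice2}, the whole sum is at most
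\[
\frac{j\theta_j}{d_j}\Big(1+3\sum_{n\ge0}(1+n)(16/25)^n\Big)\le\frac{25j\theta_j}{d_j}\le25\varepsilon .
\]
Since $35\varepsilon<1/60$, condition \eqref{condA} holds in all cases.

Let us check \eqref{condB}. The sequences $d_j$ and $\xi_j$ are nonincreasing. Hence \eqref{choice2} gives, for $j\geq1$ and $v\in F_j$,
\begin{equation}\label{tail1}
\sum_{j'\ge\max\{j,2\}}e_{F_{j'},v}\le\varepsilon d_js_v^2\min\{1,\xi_j\}.
\end{equation}
On the other hand, $|\tau_v-\tau_w|\ge d_js_v^2$ for $w\in F_j\setminus\{v\}$, by \eqref{gap3} and the definition of $d_j$. This settles the case $S=F_j$.

Next, let $v\in Z_a$ and $h=|v|-|a|$. From \eqref{values}, \eqref{tail1} and $s_v\le2^{-h}$, we get
\begin{equation}\label{tail2}
\sum_{S'\supseteq Z_a}e_{S',v}\le\varepsilon s_v\Big(\sum_{n\ge h}(8/25)^n+(8/25)^{h}+2^{-h}\Big)\le4\varepsilon\,2^{-h}s_v .
\end{equation}
By \eqref{gap1} and \eqref{gap2}, the distance from $\tau_v$ to the other targets in $Z_a$ is at least $2^{-h}s_v/6$. As $4\varepsilon<1/96$, this settles the case $S=Z_a$. It also covers $S=T_j$ when $v$ is a node, because $\xi_j-\tau_v\ge s_v$. Finally, for the root of $T_j$,
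\begin{equation}\label{tail3}
\sum_{S'\supseteq T_j}e_{S',*}\le2\varepsilon\xi_j ,
\end{equation}
while the other targets in $T_j$ are at distance at least $3\xi_j/4$. This proves \eqref{condB}.

\bigskip

\noindent\textbf{Step 3. Passing to the limit.}
For $N\ge2$, let $V_N:=\{v\in F_N:|v|\le N\}$. We equip this finite set with the nonempty intersections $S\cap V_N$, where $S\subseteq F_N$ is a cluster. Different clusters give different intersections, and the numbers $e_{S,v}$ are unchanged. Hence \eqref{condA} and \eqref{condB} hold on $V_N$. By \eqref{tail2} and \eqref{tail3}, a point of the box $Q$ belongs to $\mathcal T$ once we extend it by $t_v=\tau_v$ outside $V_N$. Proposition \ref{inverse} therefore gives $t^N\in\mathcal T$ such that the nonzero eigenvalues of $\Pi_NA(t^N)\Pi_N$ are the numbers $\tau_v$, $v\in V_N$. Here $\Pi_N$ is the orthogonal projection of $\ell^2(V)$ onto $\ell^2(V_N)$.

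Along a subsequence, $t^N$ converges coordinatewise to some $t\in\mathcal T$. The convergence is uniform in $v$, because the lengths of the intervals defining $\mathcal T$ tend to zero as $v$ leaves finite sets. Moreover, the entries of $E$ are dominated on $\mathcal T$ by a fixed square summable matrix. Indeed, since $2\gamma^2<1$, the squares of the bounds \eqref{entries} for the $j$-th cloud add up to at most $C\sum_as_a^2\le C\beta_j^2$. The squares of the bounds \eqref{cross} add up to at most $C(j\theta_j)^2$. Both quantities are summable in $j$.

It follows that $A(t)$ is compact and that $\Pi_NA(t^N)\Pi_N\to A(t)$ in norm along the subsequence. Hence $A(t)\ge0$. For each $k$, the $k$-th largest eigenvalue of $\Pi_NA(t^N)\Pi_N$ equals $1/\lambda_k$ for all large $N$. By the min-max principle, the $k$-th largest eigenvalue of $A(t)$ is $1/\lambda_k$.

It remains to return to \eqref{model}. Let $\mu:=\mu_t$. On functions supported in finitely many clouds, the kernel $G$ defines a bounded quadratic form by Lemma \ref{one_cloud}, and its matrix is a principal submatrix of $A(t)$. Since $G\ge0$, monotone convergence gives
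\[
\iint G(x,y)|f(x)||f(y)|\,d\mu(x)\,d\mu(y)\le\|A(t)\|\,\|f\|^2_{L^2(\mu)},\qquad f\in L^2(\mu).
\]
By \eqref{energy}, the operator $Pf:=G(f\mu)$ is bounded from $L^2(\mu)$ to $H$, the matrix of $P^*P$ is $A(t)$, and $P^*\varphi=\varphi$ for $\varphi\in C_c^\infty(\Omega)$. Thus $\iota=P^*$ is compact, and $\mu$ is admissible. The operators $B_\mu=PP^*$ and $P^*P$ have the same nonzero eigenvalues, with the same multiplicities. Therefore $\lambda_k(\mu)=\lambda_k$ for all $k$. \eop

\section{Proof of Theorem \ref{characterization}}

We begin with the sufficiency in (i). Let $\lambda_k\le C_1k$ with $C_1\ge1$. Then \eqref{separation} gives $\lambda_{k+1}-\lambda_k\ge c_1\lambda_k^2/k^2$, where $c_1=c/C_1^2$. Hence
\[
\frac1{\lambda_k}-\frac1{\lambda_{k+1}}\ge\frac{c_1/k^2}{1+c_1\lambda_k/k^2}\ge\frac{c_1}{(1+c_1C_1)\,k^2}.
\]
So \eqref{hyp} holds for the full sequence, and Theorem \ref{existence} applies.

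\bigskip

The necessity of \eqref{linear} is known. We recall the argument, to cover the Dirichlet condition on an arbitrary domain. For an annulus $A=\{r\le|x-x_0|<r'\}$ with $0\le r<r'$, write $2A=\{r/2\le|x-x_0|<2r'\}$. The decomposition theorem of Grigor'yan, Netrusov and Yau \cite{GNY} provides an absolute constant $c_0>0$ with the following property. For every finite non-atomic Radon measure $\eta$ on $\mathbb R^2$ and every $k\geq1$, there are annuli $A_1,\dots,A_k$ such that the sets $2A_i$ are disjoint and $\eta(A_i)\ge c_0\eta(\mathbb R^2)/k$.

We apply it to the restriction of an admissible $\mu$ to a compact set $Y\subset\Omega$ with $\mu(Y)>0$. Let $\varphi_i$ be the continuous function that equals $1$ on $A_i$, vanishes outside $2A_i$, and is affine in the radius in between. Its Dirichlet integral is at most $6\pi$. Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $Y$. The functions $\chi\varphi_i$ are orthogonal both in $H$ and in $L^2(\mu)$, so
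\[
\lambda_k(\mu)\le\frac{12\pi+2\|\chi\|_H^2}{c_0\,\mu(Y)}\,k .
\]
This completes the proof of (i).

\bigskip

We turn to (ii). The idea is that a spectrum with a very narrow cluster, followed by a very long gap, makes $B_\mu^2$ close to a multiple of $B_\mu$, up to an operator of controlled rank. This is impossible because the quadratic form of $B_\mu$ is local and that of $B_\mu^2$ is not.

Let $\Omega_j:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge1/j\}$. Let $\mathcal M_j$ be the set of Radon measures $\mu$ on $\Omega$ such that
\[
\mu(\Omega_j)\ge1/j,\qquad\int u^2\,d\mu\le\|u\|_H^2\quad\text{for all }u\in C_c^\infty(\Omega).
\]
These measures have no atoms, and their masses are locally uniformly bounded. Both conditions are preserved under vague limits, so $\mathcal M_j$ is vaguely compact. For $\mu\in\mathcal M_j$, the operator $B_\mu$ is still defined and bounded, by $(B_\mu u,v)_H=\int uv\,d\mu$.

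\begin{lemma}\label{nonlocal}
For all $j\ge1$ and $n\ge0$, there is $\delta(j,n)>0$ such that
\[
\|B_\mu^2-\tau B_\mu-D\|\ge\delta(j,n)
\]
for every $\mu\in\mathcal M_j$, every $\tau\in\mathbb R$ and every operator $D$ on $H$ of rank at most $n$.
\end{lemma}
\textbf{Proof.}
By compactness, it is enough to prove the estimate near a given $\mu_0\in\mathcal M_j$. The support of $\mu_0$ has no isolated points. Choose distinct points $x_0,\dots,x_n$ in it. Then choose $y_0,\dots,y_n$ in the support, different from all the $x_i$, with $y_i$ so close to $x_i$ that the matrix $(G(x_i,y_l))$ is strictly diagonally dominant. This is possible by \eqref{green}.

Take nonnegative $u_i,v_l\in C_c^\infty(\Omega)$, supported near $x_i$ and $y_l$ respectively, whose integrals with respect to $\mu_0$ equal $1$. If the supports are small enough, then $\operatorname{supp}u_i\cap\operatorname{supp}v_l=\emptyset$ for all $i,l$, and the matrix
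\[
\mathcal G_{il}(\mu):=\iint G(x,y)u_i(x)v_l(y)\,d\mu(x)\,d\mu(y)
\]
is invertible for $\mu=\mu_0$. The integrands are continuous and compactly supported. Hence the least singular value of $\mathcal G(\mu)$ is at least some $s>0$ for $\mu$ in a neighbourhood of $\mu_0$ in $\mathcal M_j$.

By \eqref{energy}, we have $B_\mu u_i=G(u_i\mu)$ and $B_\mu v_l=G(v_l\mu)$. Also, $(B_\mu u_i,v_l)_H=0$ because the supports are disjoint. Therefore
\[
\big((B_\mu^2-\tau B_\mu)u_i,v_l\big)_H=\mathcal G_{il}(\mu)\qquad\text{for every }\tau .
\]
There is a unit vector $\alpha\in\mathbb R^{n+1}$ such that $u=\sum_i\alpha_iu_i$ lies in the kernel of $D$. For a suitable unit vector $\alpha'$ and $v=\sum_l\alpha_l'v_l$, we then have $((B_\mu^2-\tau B_\mu-D)u,v)_H\ge s$. The norms of $u$ and $v$ are bounded independently of $\mu$, $\tau$ and $D$, and the lemma follows. \eop

We define the sequence block by block. Let $n_0=0$. Given $n_{j-1}$, set $a_j:=n_{j-1}+1$, choose an integer $n_j\ge a_j$ with $1/n_j<\delta(j,n_{j-1})$, and put
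\[
\lambda_k:=a_j+\frac{k-a_j}{n_j^2},\qquad a_j\le k\le n_j .
\]
This sequence is strictly increasing and unbounded, with $\lambda_1=1$ and $\lambda_k\le k$. Moreover,
\begin{equation}\label{two_points}
\frac1{\lambda_k}\,\Big|\frac1{\lambda_k}-\frac1{a_j}\Big|\le\frac1{n_j}\qquad\text{for all }k\ge a_j .
\end{equation}
Indeed, both factors are at most $1$. The second one is at most $1/n_j$ when $k\le n_j$, and the first one is at most $1/n_j$ when $k>n_j$.

Suppose that $(\lambda_k)$ is the spectrum of an admissible measure $\mu$. Since $\lambda_1=1$, we have $\mu\in\mathcal M_j$ for all large $j$. Let $D$ be the composition of $B_\mu^2-a_j^{-1}B_\mu$ with the orthogonal projection onto the first $n_{j-1}$ eigenfunctions. By \eqref{two_points},
\[
\|B_\mu^2-a_j^{-1}B_\mu-D\|\le1/n_j<\delta(j,n_{j-1}).
\]
This contradicts Lemma \ref{nonlocal} and proves (ii). \eop

\section{Discussions on Theorems \ref{existence} and \ref{characterization}}\label{discussion}

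We end with an extension of the results and a description of their limits.

\begin{enumerate}
\item Let $\Sigma$ be a closed connected Riemannian surface. Call a nonzero Radon measure $\mu$ admissible if $H^1(\Sigma)\to L^2(\mu)$ is compact. The eigenvalues $0=\lambda_0(\mu)<\lambda_1(\mu)\le\cdots$ then depend only on $\mu$ and on the conformal class. \emph{Theorem \ref{existence} and Theorem \ref{characterization}\,(i) hold on $\Sigma$ for the sequence $(\lambda_k(\mu))_{k\ge1}$.}

The necessity of \eqref{linear} is \cite[Theorem $A_k$]{Kokarev}, which states that $\lambda_k(\mu)\mu(\Sigma)\le Ck$ for every non-atomic $\mu$. For the existence, let $G$ be the Green's function of $\Sigma$, increased by a positive constant so that $G\ge0$. Its energy is equivalent to the squared norm of $H^{-1}(\Sigma)$, and \eqref{green} holds in isothermal charts. We take each $U_j$ inside such a chart. The numbers $1/\lambda_k(\mu)$, $k\geq1$, are now the nonzero eigenvalues of the Green operator compressed to the functions of $\mu$-mean zero. So only the basis has to be changed.

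We add the auxiliary value $\xi_1=2/\lambda_1$ to the targets and freeze the parameter of the first root at $\xi_1$. We remove this root from $V$, and $T_1$ from the clusters. For $j\ge2$, let $\chi_j$ be the indicator function of the first $j-1$ clouds, normalized in $L^2(\mu_t)$. We replace the function $\psi_*$ of the $j$-th cloud by
\[
(1-\alpha_j^2)^{1/2}\psi_*-\alpha_j\chi_j,\qquad\alpha_j^2:=\frac{\beta_j}{\beta_1+\dots+\beta_j}.
\]
Together with the functions attached to the nodes, these form an orthonormal basis of the functions of mean zero.

The function $\chi_j$ is a fixed combination of the original root functions of the earlier clouds, and $\alpha_j\le(\beta_j/\beta_1)^{1/2}$. By \eqref{entries} and \eqref{cross}, every entry with $v\in T_j$ and $w\in F_j$ therefore changes by at most $K'_j\beta_j^{1/2}p_vp_w$, where $K_j'$ does not depend on $l_j$ or $t$. We replace $K_j$ by $K_j+K'_j$ before choosing $l_j$. Then \eqref{cross} remains valid. Inside $T_j$, only the row and the column of the root change, and by \eqref{choice2} the change is at most $\frac12\varepsilon\xi_jp_vp_w$. Since $C_0M\le\varepsilon/2$, the bound $|E_{vw}|\le\kappa_Sp_vp_w$ still holds. The squares of the bounds for the changes at stage $j$ add up to at most $C(j\theta_j)^2$. Steps 2 and 3 then give $t\in\mathcal T$ for which the compressed operator has the required eigenvalues. The full Green operator is compact, by the estimates in the original basis, so $\mu_t$ is admissible.

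\item The characterization is complete in the class \eqref{separation}, but not for all sequences. Theorem \ref{existence} covers many sequences outside this class, and Theorem \ref{characterization}\,(ii) shows that \eqref{linear} alone is not the general criterion. We do not know the exact amount of clustering that can occur, and we have not treated multiple eigenvalues. Our measures are singular. Some irregularity is unavoidable at this level of generality, since Weyl's law forces $\lambda_k/k$ to converge when $\mu$ has a bounded density. We do not decide which sequences are spectra of bounded or continuous densities.
\end{enumerate}

\end{document}
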